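\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}{\partial}

\begin{document}

\begin{center}
{\Large Symmetries and conservation laws of arbitrary order for the\\[1mm]
generalized Boiti--Leon--Pempinelli equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:}
We classify the local symmetries and the local conservation laws, with no bound on their order, of the systems
$u_{ty}=(F(u)-u_x)_{xy}+\alpha v_{xxx}$, $v_t=v_{xx}+G(u)v_x$,
where $F$ and $G$ are arbitrary analytic functions and $\alpha G'\ne0$. Every generalized symmetry is shown to be equivalent to a Lie point symmetry. We determine all point transformations between these systems and find exactly five inequivalent types of extension of the common symmetry algebra. Every local conservation law has a multiplier of order at most one, and a multiplier that depends on the fields exists if and only if $F'=G$. For the original Boiti--Leon--Pempinelli system, this proves that the known symmetries and conservation laws are the only local ones.

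\section{Introduction}

Symmetries and conservation laws are among the few structures of a nonlinear differential equation that can be found algorithmically \cite{Ovs,Olver}. The algorithms, however, require a bound on the order of the derivatives involved. To know that a list is complete one needs an argument valid at all orders. For integrable equations in $1+2$ dimensions the known hierarchies are typically nonlocal \cite{MY}, but this observation does not exclude local symmetries or conservation laws of high order.

Here we solve the problem at all orders for the class
\begin{equation}\label{sys}
\begin{aligned}
\Delta_1&\equiv u_{ty}-\bigl(F(u)-u_x\bigr)_{xy}-\alpha v_{xxx}=0,\\
\Delta_2&\equiv v_t-v_{xx}-G(u)v_x=0.
\end{aligned}
\end{equation}
The constant $\alpha$ is nonzero, and $F$, $G$ are real analytic on an interval on which $G'\neq0$. Throughout we write $f=F'$. The choice $F=u^2$, $G=2u$, $\alpha=2$ gives the integrable Boiti--Leon--Pempinelli (BLP) system \cite{BLP}.

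Krishnakumar, Durga Devi and Paliathanasis \cite{KDP} studied the Lie point symmetries and similarity reductions of the subclass
\begin{equation}\label{power}
F=u^n,\qquad G=\beta u^m,\qquad nm\beta\neq0,
\end{equation}
and left its conservation laws for future work. The group analysis of the BLP system itself goes back to Paquin and Winternitz \cite{PW}, who used an equivalent form; see also \cite{Singh21}. The most complete study is that of Maltseva and Popovych \cite{MP}. They found its point-symmetry pseudogroup, classified its Lie reductions and computed its conservation-law multipliers up to order four. Related systems with quadratic nonlinearities and with constant or time-dependent coefficients are treated in \cite{SR,KS,Singh26}.

We go beyond these works in three respects.
\begin{enumerate}
\item No system \eqref{sys} has a genuinely higher-order local symmetry (Theorem~\ref{thm:sym}).
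\item The group classification is carried out for arbitrary $F$ and $G$, modulo all point transformations (Theorems~\ref{thm:point} and~\ref{thm:class}). It contains, and in two places corrects, the classification of \cite{KDP}.
\item All local conservation laws of every system \eqref{sys} are listed (Theorem~\ref{thm:cl}). This answers the question left in \cite{KDP} and removes the order bound of \cite{MP}.
\end{enumerate}
To our knowledge, the first result and the completeness statement in the third are new even for the BLP system.

Section 2 contains the definitions and three lemmas. The symmetries are classified in Section 3 and the conservation laws in Section 4. Section 5 concludes the paper.

\section{Lie's theory in the jet space}

\subsection{Determining equations}

Put $D=D_x$ and
\[
w=u_t+u_{xx}-f(u)u_x,\qquad g=G'(u)v_x,
\]
so that the first equation of \eqref{sys} reads $D_yw=\alpha v_{xxx}$. The system expresses $u_{ty}$ and $v_t$ through derivatives of lower order in $t$. These are derivatives of different unknowns, so there are no integrability conditions. As coordinates on the infinitely prolonged system we may therefore take
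\[
t,\ x,\ y,\qquad u_{ij}=D^iD_y^ju,\qquad v_{ij}=D^iD_y^jv,\qquad w_{ij}=D^iD_t^jw\qquad (i,j\ge0).
\]
All considerations are local. We denote by $\cA$ the ring of germs, at an arbitrary fixed point, of analytic functions of finitely many of these coordinates. It has no zero divisors.

Introduce the operators
\begin{gather*}
L_+=D^2+GD,\qquad L_-=-D^2+D\circ f,\qquad H=D_t-L_+,\qquad K=D_t-L_-,\\
M_+=-L_-^\dagger=D^2+fD,\qquad M_-=-L_+^\dagger=-D^2+D\circ G,
\end{gather*}
where $\dagger$ is the formal adjoint. Modulo trivial ones, the generalized symmetries of \eqref{sys} are the fields $U\p_u+V\p_v$, with $U,V\in\cA$, that satisfy the linearized system \cite[Chapter 5]{Olver}
\begin{align}
D_yKU&=\alpha D^3V,\label{S1}\\
HV&=gU.\label{S2}
\end{align}
A cosymmetry is a solution $(P,Q)\in\cA^2$ of the adjoint system
\begin{align}
(D_t-M_+)D_yP&=gQ,\label{C1}\\
(D_t-M_-)Q&=\alpha D^3P.\label{C2}
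\end{align}

\subsection{Filtration by the order in $y$}

For $N\ge-1$, let $\cA_N$ consist of the functions of $t,x,y$, of all $w_{ij}$, and of those $u_{ij},v_{ij}$ with $j\le N$. Let $\cB\subset\cA_0$ consist of the functions that involve no $v_{i0}$. Equivalently, $\cB$ consists of the functions of $t,x,y$ and of the independent derivatives $D^iD_t^ju$. The operators $D$ and $D_t$ preserve $\cB$ and each $\cA_N$, and $D_y\cA_N\subset\cA_{N+1}$.

From now on an \emph{operator} is a finite sum $B=\sum_{i\ge0}B_iD^i$ with $B_i\in\cA$. We write $B_t=\sum(D_tB_i)D^i$ and set $B_i=0$ for $i<0$. To $R\in\cA$ we attach the operators
\[
\ell^u_jR=\sum_i\frac{\p R}{\p u_{ij}}D^i,\qquad
\ell^v_jR=\sum_i\frac{\p R}{\p v_{ij}}D^i .
\]
For both superscripts, $\ell_j(DR)=D\circ\ell_jR$. If $R\in\cA_N$ with $N\ge0$, then also $\ell_{N+1}(D_yR)=\ell_NR$. On the system we have
\[
D_tu_{ij}=D^iD_y^j\bigl(w-u_{xx}+DF(u)\bigr),\qquad D_tv_{ij}=D^iD_y^j(v_{xx}+Gv_x),
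\]
where $D_y^jw=\alpha v_{3,j-1}$ for $j\ge1$. Hence the chain rule gives, for $R\in\cA_N$,
\begin{align}
\ell^u_N(D_tR)&=(\ell^u_NR)_t+(\ell^u_NR)L_-+(\ell^v_NR)\circ g,\label{r1}\\
\ell^v_N(D_tR)&=(\ell^v_NR)_t+(\ell^v_NR)L_+,\label{r2}\\
\ell^v_{N-1}(D_tR)&=(\ell^v_{N-1}R)_t+(\ell^v_{N-1}R)L_+
+N(\ell^v_NR)\circ G'u_yD+\alpha(\ell^u_NR)D^3.\label{r3}
\end{align}
Here $N\ge0$ in the first two formulas and $N\ge1$ in the third.

Turning determining equations into operator equations by linearization is the basic idea of the formal symmetry approach \cite{MSS}. We apply it one $y$-order at a time. It is effective here because the leading terms of $L_+$ and $L_-$ have opposite signs.

\subsection{Three lemmas}

For fixed $j$, call each of the sequences $(u_{ij})_{i\ge0}$, $(v_{ij})_{i\ge0}$, $(w_{ij})_{i\ge0}$ a \emph{chain}. If $R$ depends on a chain, its \emph{order} in that chain is the largest index $i$ that occurs.

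\begin{lemma}\label{lem:el}
\begin{enumerate}
\item[(a)] $R$ and $DR$ depend on the same chains, and $D$ raises the order in each of them by exactly one. In particular, $D^pR$ has order at least $p$ in every chain on which it depends, $DR=0$ implies $R=R(t,y)$, and $DR\in\cB$ implies $R\in\cB$.
\item[(b)] If $D_yR\in\cA_N$ with $N\ge0$, then $R\in\cA_{N-1}$.
\item[(c)] If $R\in\cB$ and $HR=0$, then $R=R(y)$.
\item[(d)] Let $L$ and $M$ be operators with leading terms $\pm D^2$ and $\mp D^2$, respectively. If $B_t+BL-MB=0$, then $B=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $D$ shifts each chain by one step. Part (b) follows from $\ell_{j+1}(D_yR)=\ell_jR$ for $R\in\cA_j$, $j\ge0$.

For (c), suppose that $R$ involves some $D^iD_t^ju$, and take $j$ maximal. Then $D_tR$ involves a derivative of $t$-order $j+1$, while $L_+R$ does not. So $R=R(t,x,y)$. The equation $R_t=R_{xx}+G(u)R_x$ now gives $R_x=R_t=0$.

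For (d), if $B\ne0$ has order $s$, the coefficient of $D^{s+2}$ in the equation is $\pm2B_s\ne0$.
\end{proof}

\begin{lemma}\label{lem:off}
\begin{enumerate}
\item[(a)] If $A_t+AL_--L_-A=0$, then the coefficients of $A$ lie in $\cB$.
\item[(b)] If the coefficients of $A$ lie in $\cB$ and $C_t+CL_--L_+C=gA$, then $C=A=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The coefficient of $D^{i+1}$ expresses $2DA_i$ through elements of $\cB$ and the $A_j$ with $j>i$, together with their total derivatives in $t$ and $x$. Use descending induction and Lemma~\ref{lem:el}(a).

(b) For $i\ge-2$ the coefficient of $D^{i+2}$ gives
\begin{equation}\label{rec}
2C_i=-2DC_{i+1}+HC_{i+2}+\sum_{j>i}r_{ij}C_j-gA_{i+2},\qquad r_{ij}\in\cB .
\end{equation}
Thus all $C_i$ lie in $\cA_0$. Call the order in the chain $(v_{i0})$ the $v$-order. By \eqref{r2}, $\ell^v_0(HR)=(\ell_0^vR)_t+[\ell_0^vR,L_+]$ for $R\in\cA_0$, so $H$ raises the $v$-order by at most one.

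Suppose that $C\ne0$ has order $s$. We claim that $C_{s-l}$ has $v$-order exactly $l+1$ for $0\le l\le s+1$. For $l=0$ this follows from $2C_s=-G'A_{s+2}v_x$. For $l\ge1$ take $i=s-l$ in \eqref{rec}. By induction, the first term on the right has $v$-order exactly $l+1$, and all other terms have $v$-order at most $l$. This proves the claim. For $l=s+1$ it contradicts $C_{-1}=0$. Hence $C=0$, and then $A=0$.
\end{proof}

For the last lemma, let $M=D^2+hD$ with $h=f$ or $h=G$, and let $B$ have order at most $s$. Write $B_t+BL_+-MB=\sum_{j=0}^{s+1}\Theta_jD^j$. The Leibniz rule gives $\Theta_0=(D_t-M)B_0$ and
\begin{equation}\label{theta}
\begin{aligned}
\Theta_{s+1}&=(G-h-2D)B_s,\\
\Theta_s&=(G-h-2D)B_{s-1}+(D_t-M)B_s+s(DG)B_s,\\
\Theta_{s-1}&=(G-h-2D)B_{s-2}+(D_t-M)B_{s-1}+(s-1)(DG)B_{s-1}+\tbinom s2(D^2G)B_s .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:diag}
\begin{enumerate}
\item[(a)] Let $h=f$ and $B_s\ne0$. If $\Theta_{s+1}=0$, then $B_s=B_s(t,x,y)$. If moreover $\Theta_s=0$, then $f\equiv G$.
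\item[(b)] An operator $E$ and a function $\rho\in\cA$ satisfy $E_t+[E,L_+]=\rho D$ if and only if
\[
E=\tau L_++\xi D+E_0,\qquad \tau=\tau(t,y),\qquad \xi=\tfrac12\tau_tx+\sigma(t,y),\qquad HE_0=0,
\]
and
\begin{equation}\label{rho}
\rho=G'(\tau u_t+\xi u_x)+\xi_xG+\xi_t-2DE_0 .
\end{equation}
If $\rho=0$, then $E$ is multiplication by a function of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The equation $2DB_s=(G-f)B_s$ and Lemma~\ref{lem:el}(a) show that $B_s$ depends on no chain. Consequently $f-G=2k$ is constant and $B_s=\lambda(t,y)e^{-kx}$ with $\lambda\neq0$. Then
\[
e^{kx}\Theta_s=\lambda_t-k^2\lambda+k\lambda f(u)+D\bigl(s\lambda G-2e^{kx}B_{s-1}\bigr).
\]
A total $x$-derivative cannot have order zero in the chain $(u_{i0})$. Since $f'=G'\ne0$, the equation $\Theta_s=0$ forces $k=0$.

(b) We use \eqref{theta} with $h=G$ and $B=E$. Suppose that $E$ has order $s\ge3$. Then $\Theta_{s+1}=\Theta_s=\Theta_{s-1}=0$. The first two equations give
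\[
E_s=\lambda(t,y)\ne0,\qquad E_{s-1}=\tfrac12(s\lambda G+\lambda_tx)+\sigma(t,y).
\]
Since $u_t=w-u_{xx}+fu_x$, the third becomes
\[
2DE_{s-2}=\tfrac12s\lambda G'w+(\text{a function of }t,x,y,u,u_x,u_{xx}).
\]
The right side has order zero in the chain $(w_{i0})$, which is impossible.

We may thus take $s=2$. The equations $\Theta_3=\Theta_2=0$ say that $E_2=\tau$ and $E_1=\tau G+\xi$. The equation $\Theta_1=\rho$ is then \eqref{rho}, and $\Theta_0=0$ is $HE_0=0$.

Finally, let $\rho=0$. Then \eqref{rho} gives $DE_0\in\cB$, so $E_0=E_0(y)$ by Lemma~\ref{lem:el}(a),(c). The coefficients of $u_t$ and $u_x$ in \eqref{rho} now give $\tau=\xi=0$.
\end{proof}

\section{Lie symmetry classification}

\subsection{Symmetries of arbitrary order}

\begin{theorem}\label{thm:sym}
Every generalized symmetry of a system \eqref{sys} is equivalent to a Lie point symmetry. The Lie point symmetries are exactly the vector fields
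\begin{equation}\label{field}
\tau\p_t+\xi\p_x+\psi\p_y-\omega\p_u-\bigl((\psi'+c)v+\chi\bigr)\p_v,
\end{equation}
where $\psi(y)$ and $\chi(y)$ are arbitrary, $c$ is a constant, and the functions
\[
\tau=\tau(t),\qquad \xi=\tfrac12\tau'x+\sigma(t),\qquad \omega=(\tfrac12\tau'+c)u+\omega_0(t,x)
\]
satisfy
\begin{equation}\label{cls}
\omega G'=\xi_xG+\xi_t,\qquad \omega f'=\xi_xf+\xi_t .
\end{equation}
\end{theorem}

\begin{proof}
Let $U,V\in\cA_N$, $N\ge0$, solve \eqref{S1} and \eqref{S2}, and put $W=KU$. By \eqref{S1} and Lemma~\ref{lem:el}(b), $W\in\cA_{N-1}$. Set
\[
A=\ell^u_NU,\qquad B=\ell^v_NU,\qquad C=\ell^u_NV,\qquad E=\ell^v_NV.
\]
By \eqref{r2}, the equation $\ell^v_NW=0$ reads $B_t+BL_+-L_-B=0$. Hence $B=0$ by Lemma~\ref{lem:el}(d).

\emph{Step 1: reduction to $N=0$.} Let $N\ge1$. We expand $\ell^u_NW=0$ and apply $\ell_N^v$ and $\ell_N^u$ to \eqref{S2}. Since $f,G,g\in\cA_0$, formulas \eqref{r1} and \eqref{r2} give
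\[
A_t+[A,L_-]=0,\qquad E_t+[E,L_+]=0,\qquad C_t+CL_--L_+C=gA-E\circ g .
\]
By Lemma~\ref{lem:diag}(b), $E=\psi(y)$. By Lemma~\ref{lem:off}(a), $A-\psi$ has coefficients in $\cB$. Lemma~\ref{lem:off}(b) then yields
\begin{equation}\label{top}
A=E=\psi(y),\qquad B=C=0 .
\end{equation}

Suppose that $N\ge2$, and put $\hat B=\ell^v_{N-1}U$ and $\hat E=\ell^v_{N-1}V$. Applying $\ell_N^v$ to \eqref{S1} gives $\ell^v_{N-1}W=\alpha\psi D^3$. By \eqref{r3} this is
\[
\hat B_t+\hat BL_+-L_-\hat B+\alpha\psi D^3=\alpha\psi D^3,
\]
so $\hat B=0$. Applying $\ell^v_{N-1}$ to \eqref{S2}, and using $N-1\ge1$, we get
\[
\hat E_t+[\hat E,L_+]=-N\psi G'u_yD .
\]
By \eqref{rho}, $2D\hat E_0-N\psi G'u_y\in\cB$. If $\psi\ne0$, then $D\hat E_0$ has order zero in the chain $(u_{i1})$, which is impossible. Thus $\psi=0$, and \eqref{top} shows that $U,V\in\cA_{N-1}$.

Repeating this argument, we reach $N=1$. The pair $(\psi u_y,(\psi v)_y)$ solves \eqref{S1} and \eqref{S2}, because
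\begin{equation}\label{psi}
K(\psi u_y)=\psi D_yw=\alpha D^3(\psi v),\qquad H(\psi v)_y=g\,\psi u_y .
\end{equation}
By \eqref{top}, after subtracting this pair we may assume that $N=0$.

\emph{Step 2: the second equation.} Now $B=0$ means that $U\in\cB$. Applying $\ell^v_0$ to \eqref{S2} gives $E_t+[E,L_+]=G'UD$, so Lemma~\ref{lem:diag}(b) applies with $\rho=G'U\in\cB$. By \eqref{rho}, $DE_0\in\cB$, and hence $E_0=E_0(y)$ by Lemma~\ref{lem:el}(a),(c).

The coefficients of $E$ lie in $\cB$, so $\ell^v_0(V-Ev)=0$ and $V-Ev\in\cB$. Moreover $H(Ev)=\rho v_x=gU$, so $H(V-Ev)=0$. Therefore $V-Ev=\chi(y)$, and
\begin{equation}\label{UV}
U=\tau u_t+\xi u_x+\omega,\qquad V=\tau v_t+\xi v_x+E_0v+\chi,\qquad
\omega:=\frac{\xi_xG+\xi_t}{G'} .
\end{equation}
Conversely, every such pair satisfies \eqref{S2}. At this stage $\tau$ and $\sigma$ may still depend on $y$.

\emph{Step 3: the first equation.} Using $Ku_t=w_t$, $Ku_x=w_x$ and $\tau_t=2\xi_x$, we find
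\begin{equation}\label{W}
W=\tau w_t+\xi w_x+(2\xi_x+\omega_u)w+\omega_{uu}u_x^2
+(\xi_xf+\xi_t+2\omega_{xu}-\omega f')u_x+W_0,
\end{equation}
where $W_0=\omega_t+\omega_{xx}-f\omega_x$. The condition $W\in\cA_{-1}$ is equivalent to
\begin{equation}\label{three}
\omega_{uu}=0,\qquad \omega f'=\xi_xf+\xi_t+2\omega_{xu},\qquad \p_uW_0=0 .
\end{equation}
Under these conditions \eqref{S1} becomes
\[
\tau_yw_t+\xi_yw_x+(2\xi_x+\omega_u)_yw+\p_yW_0+\alpha(\omega_u-\xi_x-E_0)v_{xxx}=0 .
\]
Hence $\tau$ and $\xi$, and with them $\omega$, do not depend on $y$, and $E_0=\omega_u-\xi_x$ is a constant $c$. In particular $\omega_{xu}=0$, and we obtain \eqref{cls}.

The last condition in \eqref{three} now reads $\xi_{tx}=f'\omega_x$. It is the $x$-derivative of the second equation in \eqref{cls}, so the conditions of the theorem are also sufficient. Up to sign, the sum of \eqref{UV} and $(\psi u_y,(\psi v)_y)$ is the characteristic of \eqref{field}. A point vector field is determined by its characteristic on the system, since $u_t,u_x,u_y$ are independent there.
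\end{proof}

\subsection{Point transformations}

The next theorem was proved in \cite{MP} for transformations of the BLP system into itself. We begin, as is done there, by pushing forward a few symmetry generators. This is a version of Hydon's algebraic method \cite{Hydon}.

\begin{theorem}\label{thm:point}
A local analytic point transformation maps the system \eqref{sys} with data $(f,G,\alpha)$ to the one with data $(\tilde f,\tilde G,\tilde\alpha)$ if and only if
\[
\tilde t=T(t),\quad \tilde x=a(t)x+b(t),\quad \tilde y=Y(y),\quad
\tilde u=\frac{\lambda}{a}u+\Omega_0(t,x),\quad
\tilde v=\frac{\lambda\alpha}{\tilde\alpha Y'}v+V^0(y),
\]
where $T'=a^2$, $\lambda$ is a constant, $\lambda aY'\neq0$, and
\begin{equation}\label{act}
\tilde G(\tilde u)=\frac{aG(u)-\tilde x_t}{a^2},\qquad
\tilde f(\tilde u)=\frac{af(u)-\tilde x_t}{a^2}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $X\neq0$ and $\rho X$ are both Lie symmetries of a system \eqref{sys}, with $\rho$ a nonconstant function. We claim that $X=\chi(y)\p_v$. Indeed, Theorem~\ref{thm:sym} leaves three other possibilities.
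\begin{itemize}
\item If $\tau\ne0$, then $\rho=\rho(t)$, and the $x$-components give $(\rho\tau)'=\rho\tau'$.
\item If $\tau=0$ and $\sigma\ne0$, then $\rho=\rho(t)$, and the relation $\omega G'=\sigma'$ gives $(\rho\sigma)'=\rho\sigma'$.
\item If $\tau=\sigma=0$ and $\psi\neq0$, then $\omega=0$ and $c=0$ for both fields. Here $\rho=\rho(y)$, and the $v$-components give $(\rho\psi)'=\rho\psi'$.
\end{itemize}
In each case $\rho$ is constant, which proves the claim.

Apply the claim to the images of $\p_v$ and $y\p_v$. It follows that $\tilde y=Y(y)$, that $\tilde t,\tilde x,\tilde u$ do not depend on $v$, and that $\tilde v=V^1(y)v+V^0(t,x,y,u)$. The $(\tilde t,\tilde x,\tilde u)$-components of the images of $\p_y$ and $y\p_y-v\p_v$ are $(\tilde t_y,\tilde x_y,\tilde u_y)$ and $y(\tilde t_y,\tilde x_y,\tilde u_y)$. By \eqref{field}, both are independent of $\tilde y$ when written in the new variables. Hence $\tilde t_y=\tilde x_y=\tilde u_y=0$.

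The total derivatives $D_{\tilde t}$ and $D_{\tilde x}$ are therefore combinations of $D_t$ and $D$ with coefficients in $\cB$. Write $D_{\tilde x}=d_1D_t+d_2D$. The coefficient of $v_{xxxx}$ in $\tilde\Delta_2$, regarded as an element of $\cA$, is $-d_1^2V^1$. So $d_1=0$, and $D_{\tilde x}\tilde t=0$ gives $\tilde t=T(t)$. The coefficient of $v_{xx}$ gives $(D\tilde x)^2=T'$, that is, $\tilde x=a(t)x+b(t)$ with $a^2=T'$. The coefficient of $v_x$ gives the first equation in \eqref{act}. What remains of $\tilde\Delta_2=0$ is $HV^0=0$, that is, $V^0=V^0(y)$.

Put $\tilde u=\Omega(t,x,u)$ and $\hat f=a\tilde f(\Omega)+\tilde x_t/a$. Then
\[
a^2\tilde w=\Omega_uw+\Omega_{uu}u_x^2+\bigl(2\Omega_{xu}+(f-\hat f)\Omega_u\bigr)u_x+\Omega_t+\Omega_{xx}-\hat f\Omega_x ,
\]
and $\tilde\Delta_1=0$ reads $D_y\tilde w=\tilde\alpha Y'V^1a^{-3}v_{xxx}$. By Lemma~\ref{lem:el}(b), this holds if and only if $\tilde w\in\cA_{-1}$ and $\alpha a\Omega_u=\tilde\alpha Y'V^1$. The two sides of the last equation depend on different variables, so both equal a nonzero constant $\alpha\lambda$.

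The condition $\tilde w\in\cA_{-1}$ now reduces to $\hat f=f$ and $(\lambda/a)'=f'\Omega_x$. The former is the second equation in \eqref{act}. Its derivatives in $u$ and $x$ are $\lambda\tilde f'=f'$ and $\tilde f'\Omega_x=-a'/a^2$, and these imply the latter.
\end{proof}

Consequently, two systems are locally point equivalent if and only if
\begin{equation}\label{eqv}
\tilde G(k_1u+k_2)=k_3G(u)+k_4,\qquad \tilde f(k_1u+k_2)=k_3f(u)+k_4
\end{equation}
for some constants with $k_1k_3\ne0$. For necessity, fix $t$ and $x$ in \eqref{act}. For sufficiency, take $a=1/k_3$, $b=-k_4a^2t$, $\lambda=k_1a$ and $\Omega_0=k_2$. The value of $\alpha$ plays no role.

\subsection{Arbitrary $F$ and $G$}

By Theorem~\ref{thm:sym}, every system \eqref{sys} admits the algebra $\mathfrak g_0$ spanned by
\[
X_1=\p_t,\qquad X_2=\p_x,\qquad X_3(\psi)=\psi(y)\p_y-\psi'(y)v\p_v,\qquad X_4(\chi)=\chi(y)\p_v .
\]

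\begin{theorem}\label{thm:class}
The algebra of all generalized symmetries of \eqref{sys} is larger than $\mathfrak g_0$ if and only if the system is point equivalent to one in Table~\ref{tab}. It is then spanned by $\mathfrak g_0$ and the generators shown. Different cases, and different values of $m$ and $\kappa$, are not point equivalent.
\end{theorem}

\begin{table}[htb]
\caption{Extensions of $\mathfrak g_0$. Here $\kappa\in\mathbb R$, and $\sigma(t)$, $\tau(t)$ are arbitrary. In Case 1, $m\neq0$ and $(m,\kappa)\neq(1,1)$. Case 5 is equivalent to the BLP system.}\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|l}
\hline\hline
Case & $f=F'$ & $G$ & Additional generators\\
\hline
1 & $\kappa u^m$ & $u^m$ & $X_5=2t\p_t+x\p_x-\frac1mu\p_u+\frac{m-1}{m}v\p_v$\\
2 & $\kappa e^u$ & $e^u$ & $X_5=2t\p_t+x\p_x-\p_u+v\p_v$\\
3 & $\ln u+\kappa$ & $\ln u$ & $X_5=t\p_x-u\p_u-v\p_v$\\
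4 & $u+1$ & $u$ & $\sigma\p_x-\sigma'\p_u$\\
5 & $u$ & $u$ & $\sigma\p_x-\sigma'\p_u$,\quad $\tau\p_t+\frac12\tau'x\p_x-\frac12(\tau'u+\tau''x)\p_u$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\begin{proof}
Let $\cS$ be the space of all $(p,q,\mu,\nu)\in\mathbb R^4$ such that
\begin{equation}\label{S}
(pu+q)G'=\mu G+\nu,\qquad (pu+q)f'=\mu f+\nu .
\end{equation}
Equations \eqref{cls} say that
\begin{equation}\label{inS}
\bigl(\tfrac12\tau'+c,\ \omega_0,\ \tfrac12\tau',\ \tfrac12\tau''x+\sigma'\bigr)\in\cS\quad\text{for all }t,x.
\end{equation}
Since $G'\neq0$, $p=q=0$ implies $\mu=\nu=0$. Thus $\dim\cS\le2$. If $\cS=0$, we obtain $\mathfrak g_0$.

Let $\dim\cS=2$, with basis $(0,1,\mu_1,\nu_1)$, $(1,0,\mu_2,\nu_2)$. Then $G''=\mu_1G'$ and $uG''=(\mu_2-1)G'$, whence $\mu_1=0$ and $\mu_2=1$. It follows that $f=G=\nu_1u-\nu_2$, which \eqref{eqv} reduces to Case 5. Conversely, $\dim\cS=2$ whenever $f=G$ is affine. In Case 5, \eqref{cls} gives $\omega=\xi_xu+\xi_t$ and $c=0$, with $\tau$ and $\sigma$ arbitrary.

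Now let $\cS$ be spanned by one nonzero vector $(p,q,\mu,\nu)$. If $p=\mu=0$, then $f'=G'=\nu/q$ and $f\ne G$. This gives Case 4, where \eqref{inS} means that $\tau'=c=0$ and $\omega_0=\sigma'$.

If $(p,\mu)\neq(0,0)$, the vector in \eqref{inS} is $\lambda\,(p,q,\mu,\nu)$ with $\lambda$ independent of $x$. Its last component then gives $\tau''=0$, and so $\lambda$ is constant. There is exactly one additional generator,
\begin{equation}\label{X5}
X_5=2\mu t\p_t+(\mu x+\nu t)\p_x-(pu+q)\p_u+(\mu-p)v\p_v .
\end{equation}
We integrate the linear equations \eqref{S} and normalize by \eqref{eqv}. This gives Case 1 with $m=\mu/p$ if $p\mu\ne0$, Case 2 if $p=0$, and Case 3 if $\mu=0$.

The relation \eqref{eqv} preserves the type of $G$ (a power with a given exponent, an exponential or a logarithm), the ratio $f'/G'$, and the identity $f\equiv G$. Between two systems of Case 3 it forces $k_3=1$, so it preserves $f-G$. This proves the inequivalence.
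\end{proof}

\subsection{Case $F=u^n$, $G=\beta u^m$}

Consider the subclass \eqref{power} on $u>0$. If $m\ne1$, the first equation in \eqref{S} gives $q=\nu=0$ and $\mu=pm$, and the second gives $p(m-n+1)=0$. If $m=1$, the first gives $\mu=p$ and $\nu=\beta q$, and the second becomes
\[
pn(n-2)u^{n-1}+qn(n-1)u^{n-2}-\beta q=0 .
\]
Hence the algebra of generalized symmetries is $\mathfrak g_0$, with exactly three exceptions:
\begin{itemize}
\item $m=n-1$ and $(n,\beta)\ne(2,2)$, which is Case 1 with $\kappa=n/\beta$;
\item $m=n=1$, which is equivalent to Case 1 with $m=1$ and $\kappa=0$;
\item $(n,m,\beta)=(2,1,2)$, which is equivalent to Case 5.
\end{itemize}
In the first two, \eqref{X5} reproduces the additional generators found in \cite{KDP}. Our list differs from that of \cite{KDP} in two places. First, $X_3(\psi)$ is admitted with arbitrary $\psi$ for all $n$ and $m$, whereas only $\p_y$ is listed there for generic exponents. Second, for $(n,m)=(2,1)$ the algebra depends on $\beta$: for $\beta=2$ it is the larger algebra of the BLP system given in \cite{MP,Singh21}.

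\subsection{Similarity transformations}

The exponential and logarithmic cases lead to reductions with no counterpart in the subclass \eqref{power}. They can be written together with the power case. Each ansatz in Table~\ref{red} is built from the invariants of the generator shown, with $\bar u$, $\bar v$ functions of $(z,r)$ and with constants $\varepsilon$, $\lambda$. Substitution into \eqref{sys} gives
\[
\bigl(\bar u_{zz}-(f(\bar u)+\delta z)\bar u_z-\varepsilon\bar u_r-\zeta\bigr)_r=\alpha\bar v_{zzz},\qquad
\bar v_{zz}+(G(\bar u)+\delta z)\bar v_z+\varepsilon\bar v_r=\gamma\bar v .
\]

\begin{table}[htb]
\caption{Similarity transformations ($t>0$ in Cases 1 and 2).}\label{red}
\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|cc|cc|ccc}
\hline\hline
Case & Generator & $z$ & $r$ & $u$ & $v$ & $\delta$ & $\zeta$ & $\gamma$\\
\hline
1 & $X_5+2\varepsilon\p_y$ & $x/\sqrt t$ & $y-\varepsilon\ln t$ & $t^{-\frac1{2m}}\bar u$ & $t^{\frac{m-1}{2m}}\bar v$ & $\frac12$ & $\frac{\bar u}{2m}$ & $\frac{m-1}{2m}$\\
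2 & $X_5+2\varepsilon\p_y$ & $x/\sqrt t$ & $y-\varepsilon\ln t$ & $\bar u-\frac12\ln t$ & $\sqrt t\,\bar v$ & $\frac12$ & $\frac12$ & $\frac12$\\
3 & $\p_t+\lambda X_5+\varepsilon\p_y$ & $x-\frac12\lambda t^2$ & $y-\varepsilon t$ & $e^{-\lambda t}\bar u$ & $e^{-\lambda t}\bar v$ & $0$ & $\lambda\bar u$ & $-\lambda$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\section{Conservation laws}

A conserved current is a triple $J=(J^t,J^x,J^y)\in\cA^3$ with $D_tJ^t+D_xJ^x+D_yJ^y=0$. It is trivial if it coincides on solutions with a total curl. Local conservation laws are conserved currents modulo trivial ones.

We use the following classical result; see \cite{MA} and \cite[Sections 4.3 and 5.3]{Olver}. Suppose that a system $\Delta=0$ has the Kovalevskaya form $\p_s^{r_a}u^a=R^a$, with one equation for each unknown, where the right sides involve each $u^b$ only through derivatives of $s$-order less than $r_b$. Then every conserved current is equivalent to one whose divergence is identically $\sum\Lambda_a\Delta_a$. The multiplier $\Lambda$, restricted to solutions, is a cosymmetry, and it vanishes if and only if the current is trivial.

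This result applies to \eqref{sys}. In the variables $(t,s,y)$ with $s=x+y$, the second equation is solved for $v_{ss}$. After it has been used to eliminate $v_{sss}$ and $v_{ss}$, the first is solved for $u_{sss}$. This change of the equations is triangular and invertible, so it preserves the property that a multiplier vanishes on solutions.

\begin{theorem}\label{thm:cl}
Every cosymmetry of \eqref{sys} is the multiplier of a conservation law. The cosymmetries, and hence the local conservation laws of all orders, are spanned by the following families.
\begin{enumerate}
\item[(i)] $(P,Q)=(h,0)$ with $h=h_0(t)+h_1(t)x+h_2(t)x^2$, and
\[
J=\bigl(0,\ -\alpha(hv_{xx}-h_xv_x+h_{xx}v),\ hw\bigr).
\]
\item[(ii)] $(P,Q)=(\theta,0)$, and
\[
J=\bigl(\theta u_y,\ \theta(u_{xy}-fu_y)-\theta_xu_y-\alpha(\theta v_{xx}-\theta_xv_x+\theta_{xx}v),\ 0\bigr).
\]
Here $\theta=\theta_0(y)$ if $f$ is not constant, while for $f\equiv k$
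\[
\theta=\theta_0(y)+\theta_1(y)(x+kt)+\theta_2(y)\bigl((x+kt)^2+2t\bigr).
\]
\item[(iii)] Only if $f\equiv G$: $(P,Q)=\psi(y)\,(v,u_y)$, and
\[
J=\psi\,\bigl(vu_y,\ vu_{xy}-v_xu_y-Gvu_y-\alpha vv_{xx}+\tfrac12\alpha v_x^2,\ 0\bigr).
\]
\end{enumerate}
The functions $h_i$, $\theta_i$ and $\psi$ are arbitrary.
\end{theorem}

\begin{proof}
Differentiation shows that the divergence of each listed current is $P\Delta_1+Q\Delta_2$. In (ii) one uses $\theta_t=\theta_{xx}+f\theta_x$. It remains to solve \eqref{C1} and \eqref{C2}. Put $Z=D_yP$. We first show that $Q=0$ modulo family (iii).

\emph{Case $f\equiv G$.} Here $M_\pm=L_\pm$. Equation \eqref{C1} and the $y$-derivative of \eqref{C2} say that $(U,V)=(Q,Z)$ solves \eqref{S1} and \eqref{S2}. By Theorem~\ref{thm:sym}, after subtracting a member of (iii) we have $Q=\tau u_t+\xi u_x+\omega$. By \eqref{W}, equation \eqref{C2} becomes
\[
\tau w_t+\xi w_x+(2\xi_x+\omega_u)w+W_0=\alpha D^3P .
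\]
Lemma~\ref{lem:el}(a), applied to the chains $(w_{i1})$ and $(w_{i0})$, gives $\tau=\xi=0$. Then $\omega=0$ by \eqref{cls}, and so $Q=0$.

\emph{Case $f\not\equiv G$.} Let $Z,Q\in\cA_N$ with $N\ge0$, so that $P\in\cA_{N-1}$. Set
\[
A=\ell^u_NZ,\qquad B=\ell^v_NZ,\qquad C=\ell^u_NQ,\qquad E=\ell^v_NQ .
\]
Applying $\ell^v_N$ to \eqref{C2} gives $E_t+EL_+-M_-E=0$. Hence $E=0$ by Lemma~\ref{lem:el}(d).

If $N\ge1$, the other three linearizations of \eqref{C1} and \eqref{C2} are
\begin{gather*}
B_t+BL_+-M_+B=0,\qquad C_t+CL_--M_-C=0,\\
A_t+AL_--M_+A=gC-B\circ g .
\end{gather*}
The adjoint of the second equation is the first one with $C^\dagger$ in place of $B$. Lemma~\ref{lem:diag}(a) therefore gives $B=C=0$, and Lemma~\ref{lem:el}(d) then gives $A=0$. Thus $N$ can be lowered, and we may assume that $N=0$.

Now $Q\in\cB$ and $P\in\cA_{-1}$, and applying $\ell^v_0$ to \eqref{C1} gives
\begin{equation}\label{last}
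B_t+BL_+-M_+B=G'QD .
\end{equation}
The function
\[
Z=\p_yP+\alpha\sum_{i,j}\frac{\p P}{\p w_{ij}}D^{i+3}D_t^jv
\]
does not involve the undifferentiated variable $v$, so $B_0=0$.

Suppose that $B\neq0$ has order $s\ge1$. If $s\ge2$, then \eqref{last} gives $\Theta_{s+1}=\Theta_s=0$, contrary to Lemma~\ref{lem:diag}(a). If $s=1$, the same lemma gives $B_1=B_1(t,x,y)$. The equation $\Theta_1=G'Q$ and \eqref{theta} then give
\[
Q=B_1u_x+(\text{a function of }t,x,y,u).
\]
The left side of \eqref{C2} thus has order exactly one in the chain $(w_{i0})$, so it cannot equal $\alpha D^3P$. Hence $B=0$, and $Q=0$ by \eqref{last}.

\emph{Cosymmetries with $Q=0$.} By \eqref{C2}, $D^3P=0$. So $P$ is a polynomial of degree at most two in $x$, with coefficients depending on $t$ and $y$. Equation \eqref{C1} reads $Z_t=Z_{xx}+f(u)Z_x$. If $f$ is not constant, then $Z=Z(y)$. If $f\equiv k$, then $Z$ is a combination of $1$, $x+kt$ and $(x+kt)^2+2t$ with coefficients depending on $y$. Integration in $y$ gives $P=\theta+h$, with $h$ and $\theta$ as in (i) and (ii).
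\end{proof}

In the subclass \eqref{power}, the functions $\theta_1$ and $\theta_2$ occur exactly when $n=1$. Family (iii) occurs exactly when $m=n-1$ and $\beta=n$. For the BLP system all multipliers in Theorem~\ref{thm:cl} lie within the range computed in \cite{MP}; what the theorem adds there is that no others exist at any order.

\section{Conclusion}

We have determined all local symmetries, all point transformations and all local conservation laws of the systems \eqref{sys}. The symmetries are always point symmetries, and the common algebra $\mathfrak g_0$ is extended only in the five cases of Table~\ref{tab}. Up to point equivalence, the BLP system is the only member of the class that admits arbitrary reparametrizations of time. Additional conservation laws occur exactly when $F''=0$ or $F'=G$.

In particular, the integrable BLP system has no higher local symmetries. Its space of multipliers is the same as that of every other system with $F'=G$, so local conservation laws do not distinguish it within that subclass. Nonlocal symmetries and conservation laws, and the case of constant $G$, are not covered by our theorems.

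\end{document}
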